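\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\codim}{codim}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\stmt}[1]{\par\vskip3mm{\bf #1}\quad}
\begin{document}

\title[A short proof of the Horrocks correspondence]{A short proof of the
Horrocks correspondence for coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coand\u{a} proved that the coherent sheaves on ${\mathbb P}^n$ whose very
negative twists have no sections, taken modulo direct sums of line bundles, form
a category equivalent to the homotopy category of Horrocks--Trautmann complexes
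over the exterior algebra. We give a short self-contained proof. The equivalence
is defined directly: apply the BGG functor to the module of twisted global
sections, take a minimal free resolution, and discard its top linear strand. The
proof uses the Betti numbers of this resolution and never computes its
differential. The description of the equivalence by Tate resolutions follows at
once from the definition.
\end{abstract}

\maketitle

\section*{Introduction}

The intermediate cohomology of a vector bundle on ${\mathbb P}^n={\mathbb P}(V)$
does not change when one adds to the bundle a direct sum of line bundles.
Horrocks \cite{ho} found the further data needed to recover the bundle up to such
summands; Walter \cite[Section 2]{wal} gives an account of this theory in terms
of derived categories. Trautmann \cite{trm} encoded the data in matrices over the
exterior algebra $\Lambda$ of $V$. Coand\u{a} and Trautmann \cite{ctr} assembled
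these matrices into a bounded complex of free $\Lambda$-modules, which they
identified with the middle part of the Tate resolution studied by Eisenbud,
Fl\o ystad and Schreyer \cite{efs}.

The extension to coherent sheaves is due to Coand\u{a} \cite{coa}, and it requires
unbounded complexes. Let $\omega$ be the free $\Lambda$-module
$\bigwedge(V^{\ast})$. A minimal complex $G$ of finitely generated graded free
$\Lambda$-modules is a {\it Horrocks--Trautmann complex} if:
\begin{enumerate}
\item[(i)] $G^p=0$ for $p\gg 0$ and $\HH^p(G)=0$ for $p\ll 0$;
\item[(ii)] $G^p\simeq\bigoplus_{i=1}^{n-1}\omega(p-i)^{c_{p,i}}$ for every $p$;
\item[(iii)] $c_{-p,i}/p^{i+1}\to 0$ as $p\to\infty$, for $1\le i\le n-1$.
\end{enumerate}
The main result of \cite{coa}, its Theorem 3.9, states that {\it the homotopy
category of these complexes is equivalent to the stable category of the coherent
sheaves $\cF$ with $\HH^0(\cF(-t))=0$ for $t\gg0$}.

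The proof in \cite{coa}, which is the only one we know for coherent sheaves,
compares both categories with a category of ``Horrocks complexes'' over the
polynomial ring $S$. To recognize the complexes over $\Lambda$ that occur, it
determines the linear part of a minimal free resolution. This involves both
Bernstein--Gel'fand--Gel'fand (BGG) functors, the resolution given by their
composite, their compatibility with two dualities, and a perturbation lemma
\cite[2.5--2.9, 2.11, 2.12, 3.6, 3.8 and Appendix A]{coa}.

In this paper we prove the theorem without any of these tools, by means of two
observations. The first is that (ii) and (iii) are conditions on Betti numbers.
Betti numbers count morphisms into the residue field of $\Lambda$, and the BGG
equivalence turns these into morphisms into $S$. The second is that the filtration
$F$ of a minimal complex by linear strands is respected by all morphisms and
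homotopies, for degree reasons. This lets us define the functor directly. If
$M=\HH^0_{\ast}\cF$ and $Q(M)$ is the minimal free resolution of the shifted BGG
complex of $M$, we put
\[
\Phi(\cF):=F_{n-1}Q(M).
\]
To compute the morphisms between two such complexes, one then only has to compute
the morphisms from a complex of free $S$-modules to a single module. No morphisms
or homotopies have to be constructed between Horrocks complexes.

In the first section we prove the BGG equivalence for graded modules \cite{bgg},
by the standard argument with generators, and deduce the formula for Betti
numbers. In the second section we prove Coand\u{a}'s theorem. As in \cite{coa}, we
use two-sided resolutions of modules. They go back to Horrocks \cite{ho} and to
the stable module theory of Auslander and Bridger \cite{abr}, and Kato has used
them to describe stable module categories (see \cite[Section 2]{kat}). Neither
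these resolutions nor the BGG equivalence are new; the simplification lies in the
way they are combined. The two sections assume only textbook results.

The third section is not needed for the equivalence. In it we recover the two
complements given in \cite{coa}: the relation with Tate resolutions, and the
characterization of Horrocks--Trautmann complexes by their linear parts.

\stmt{Notation.}
Let $k$ be a field, let $n\ge1$, and let $V$ be a $k$-vector space with basis
$e_0,\dots,e_n$ and dual basis $X_0,\dots,X_n$.

(a) The algebras $S=k[X_0,\dots,X_n]$ and $\Lambda=\bigwedge(V)$ are generated in
degree $1$, and $S_+$, $\Lambda_+$ are their homogeneous maximal ideals. Modules
are graded left modules, finitely generated unless we say otherwise, and morphisms
have degree $0$. The twist $N(a)$ is $N$ with the grading $N(a)_d=N_{a+d}$. (The
twist of a $\Lambda$-module in \cite{coa} carries a sign, which does not affect
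its isomorphism class.) We identify $\omega$ with $\Lambda(n+1)$. Its socle lies
in degree $0$ and is spanned by $\sigma:=e_0\cdots e_n$. Free $\Lambda$-modules
are injective.

(b) We write $[1]$ for the translation of complexes, and $\Hom_{\KK}$,
$\Hom_{\DD}$ for morphisms in the homotopy and derived categories. These agree if
the source is a right bounded complex of projectives, or if the target is a left
bounded complex of injectives. $\DD^b(S)$ and $\DD^b(\Lambda)$ are the derived
categories of complexes with bounded cohomology. By the syzygy theorem, every
object of $\DD^b(S)$ is isomorphic to a bounded complex of free modules.

(c) For an $S$-module $M$, let $M^{\vee}$ be its graded $S$-dual and $M^{\ast}$ its
graded $k$-dual. For $A\in\DD^b(S)$ put
\[
E^j(A):={\textstyle\bigoplus_{a\in{\mathbb Z}}}\Hom_{\DD}(A,S(a)[j]).
\]
Thus $E^j(M)=\Ext^j_S(M,S)$ for a module $M$, and $E^j(K)=\HH^j(K^{\vee})$ for a
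bounded complex $K$ of free modules. We put $\codim M=n+1-\dim M$ and
$\codim 0=\infty$. Recall that
\begin{equation}\label{grade}
\codim E^j(M)\ge j\ \text{ for all } j,\qquad E^j(M)=0\ \text{ for } j<\codim M.
\end{equation}
The first assertion holds because $S_{\mathfrak p}$ has global dimension
$\operatorname{ht}{\mathfrak p}$, and the second because $S$ is Cohen--Macaulay
\cite[Chapters 18 and 19]{eis}. By Nakayama's lemma, the projective dimension of
$M\ne0$ is the largest $j$ with $E^j(M)\neq0$.

(d) For a coherent sheaf $\cF$ on ${\mathbb P}^n$ we put
$\HH^i_{\ast}\cF:=\bigoplus_d\HH^i(\cF(d))$. The sheaf associated to $M$ is
$\widetilde M$.

\section{Minimal complexes and the BGG functor}

\stmt{1.1. Definition.}
A complex $Q$ of free $\Lambda$-modules is {\it minimal} if
$d(Q)\subseteq\Lambda_+Q$. Its {\it Betti numbers} $c_{p,i}=c_{p,i}(Q)$ and its
filtration $F$ (see \cite{flo}, \cite{ctr}) are given by
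\[
Q^p={\textstyle\bigoplus_{i\in{\mathbb Z}}}\,\omega(p-i)^{c_{p,i}},\qquad
F_mQ^p:={\textstyle\bigoplus_{i\le m}}\,\omega(p-i)^{c_{p,i}}.
\]
The submodule $F_mQ^p$ does not depend on the decomposition, since it is generated
by the elements of degree $\le m-p-n-1$.

A morphism $\omega(a)\to\omega(b)$ is right multiplication by an element of
$\Lambda_{b-a}$. It is zero if $b<a$, and a component of a minimal differential is
zero also if $b=a$. Hence $F_mQ$ is a subcomplex, and all chain maps and
homotopies between minimal complexes respect $F_m$. It follows that $F_m$ is a
functor on the homotopy category of minimal complexes, and that the inclusion
$F_mQ'\subseteq Q'$ induces a bijection
\begin{equation}\label{filt}
\Hom_{\KK}(F_mQ,F_mQ')\overset{\sim}{\longrightarrow}\Hom_{\KK}(F_mQ,Q').
\end{equation}
The quotients $F_iQ/F_{i-1}Q$ are the {\it linear strands} of $Q$, and their direct
sum is its {\it linear part}.

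Let $\mathcal M$ be the homotopy category of right bounded minimal complexes with
bounded cohomology. Every object of $\DD^b(\Lambda)$ has a minimal free
resolution, so the natural functor ${\mathcal M}\to\DD^b(\Lambda)$ is an
equivalence.

\stmt{1.2. Definition.}(The BGG functor)\quad
Let $A$ be a bounded complex of $S$-modules, not necessarily finitely generated.
Put $\RR(A)^p:=\bigoplus_i\omega(p-i)\otimes_kA^i_{p-i}$, where the second factor
is regarded as an ungraded vector space, and
\[
d(\lambda\otimes x):=\lambda\otimes d_Ax+
(-1)^i\sum_{s=0}^n\lambda e_s\otimes X_sx\qquad(x\in A^i).
\]
This is a complex of free $\Lambda$-modules, and $\RR$ commutes with translations
and mapping cones. The quotients of the finite filtration $\Lambda_+^q\RR(A)$ are,
up to grading, direct sums of copies of $A$. So $\RR$ preserves acyclicity, and
therefore quasi-isomorphisms.

For a module $M$, the complex $\RR(M)$ is the Koszul complex of $X_0,\dots,X_n$ on
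$M$, regraded. In particular, the cohomology of $\RR(S(a))$ is spanned by
$\sigma\otimes1$, which gives a quasi-isomorphism
\[
\iota_a:k(-a)[a]\longrightarrow\RR(S(a)),\qquad 1\mapsto\sigma\otimes1 .
\]
Consequently $\RR$ induces a triangulated functor $\DD^b(S)\to\DD^b(\Lambda)$.

\stmt{1.3. Theorem.}(\cite{bgg})\quad
\textit{The functor $\RR:\DD^b(S)\to\DD^b(\Lambda)$ is an equivalence.}

\begin{proof}
Let $A$ be a bounded complex. The morphisms $k(-a)\to\RR(A)^{m-a}$ are the maps
$1\mapsto\sigma\otimes x$ with $x\in A^m_{-a}$, and
$d(\sigma\otimes x)=\sigma\otimes d_Ax$. Since $\RR(A)$ is a left bounded complex
of injectives, it follows that $f\mapsto\RR(f)\circ\iota_a$ is a bijection
\[
\Hom_{\DD}(S(a),A)=\HH^0(A)_{-a}\overset{\sim}{\longrightarrow}
\Hom_{\DD}(k(-a)[a],\RR(A)).
\]
The objects $S(a)$ generate $\DD^b(S)$ under translations and cones, so $\RR$ is
fully faithful by the Five Lemma. Its essential image is then closed under
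translations and cones. It contains all the simple modules $k(b)$, so it is the
whole of $\DD^b(\Lambda)$.
\end{proof}

Let $Q(A)$ denote a minimal free resolution of $\RR(A)[1]$. By Theorem 1.3 this
defines an equivalence
\[
Q:\DD^b(S)\overset{\sim}{\longrightarrow}{\mathcal M}.
\]
The next formula is the only further property of $Q$ needed for the Horrocks
correspondence. Its analogue for injective resolutions is
\cite[Proposition 2.3]{efs}. In \cite{coa} the same numbers are obtained from the
linear part.

\stmt{1.4. Corollary.}
\textit{There are isomorphisms, natural in $A\in\DD^b(S)$,}
\begin{equation}\label{betti}
E^{n-i}(A)_{i-p-n-1}\simeq\Hom_{\Lambda}\bigl(Q(A)^p,\,k(p-i+n+1)\bigr).
\end{equation}
\textit{The dimension of these spaces is $c_{p,i}=c_{p,i}(Q(A))$. For $i\ge0$, one
has $c_{-p,i}/p^{i+1}\to0$ as $p\to\infty$ if and only if
$\codim E^{n-i}(A)\ge n-i$.}

\begin{proof}
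By Theorem 1.3, the quasi-isomorphism $\iota_a$ and the minimality of $Q(A)$,
\[
E^j(A)_a\simeq\Hom_{\DD}\bigl(Q(A),k(-a)[a+j+1]\bigr)
=\Hom_{\Lambda}\bigl(Q(A)^{-a-j-1},k(-a)\bigr).
\]
Taking $j=n-i$ and $a=i-p-n-1$ gives \eqref{betti}. The dimension of the right
hand side is the number of summands $\Lambda(p-i+n+1)=\omega(p-i)$ of $Q(A)^p$.
Thus $p\mapsto c_{-p,i}$ is a translate of the Hilbert function of $E^{n-i}(A)$,
and it is $o(p^{i+1})$ exactly when this module has Krull dimension $\le i+1$.
\end{proof}

\section{The Horrocks correspondence}

\stmt{2.1. Definition.}
Let $\mathcal{HT}$ be the full subcategory of $\mathcal M$ formed by the
Horrocks--Trautmann complexes, that is, by the objects satisfying (ii) and (iii)
of the Introduction. Let $\mathcal B$ be the category of coherent sheaves $\cF$ on
${\mathbb P}^n$ with $\HH^0(\cF(-t))=0$ for $t\gg0$. The {\it stable category}
$\underline{\mathcal B}$ is the quotient of $\mathcal B$ by the morphisms which
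factor through a finite direct sum of sheaves ${\mathcal O}(a)$. Its groups of
morphisms are denoted by $\sHom(\cF,\cF')$. Likewise, for $S$-modules,
$\sHom(M,M')$ is the group of morphisms modulo those which factor through a free
module.

\vskip3mm
The following well-known lemma allows us to work with modules.

\stmt{2.2. Lemma.}
\textit{The functor $\HH^0_{\ast}$ is an equivalence from $\mathcal B$ to the
category of $S$-modules of projective dimension $\le n-1$, with quasi-inverse
$M\mapsto\widetilde M$. It induces bijections
$\sHom(\cF,\cF')\simeq\sHom(\HH^0_{\ast}\cF,\HH^0_{\ast}\cF')$.}

\begin{proof}
Let $\cF\in{\mathcal B}$. By Serre's theorems, $M=\HH^0_{\ast}\cF$ is finitely
generated and $\widetilde M\simeq\cF$. The Koszul complex of $X_0,\dots,X_n$ on
$M$ is obtained by applying the left exact functor $\HH^0_{\ast}$ to the Koszul
complex on $\cF$, which is exact. Hence $\Tor^S_{n+1}(k,M)=\Tor^S_n(k,M)=0$, and
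$M$ has projective dimension $\le n-1$.

Conversely, let $M$ have a free resolution of length $r\le n-1$. Recall that
$\HH^0_{\ast}{\mathcal O}=S$ and $\HH^i_{\ast}{\mathcal O}=0$ for $0<i<n$.
Induction on $r$, using the cohomology sequence of the first syzygy, shows that
$M\overset{\sim}{\to}\HH^0_{\ast}\widetilde M$ and that
$\HH^i_{\ast}\widetilde M=0$ for $0<i<n-r$. In particular,
$\widetilde M\in{\mathcal B}$. The last assertion holds because ${\mathcal O}(a)$
corresponds to $S(a)$.
\end{proof}

\stmt{2.3. Definition.}
A {\it Horrocks resolution} of an $S$-module $M$ is a bounded complex $K$ of free
$S$-modules with
\[
\Coker(K^{-1}\to K^0)=M,\qquad \HH^m(K)=0\ \ (m<0),\qquad E^j(K)=0\ \ (j\le0).
\]
Up to a translation, these are the complexes of \cite[3.2]{coa}. Let $\pi:K\to M$
be the chain map given by the projection $K^0\to M$. Since
$\cdots\to K^{-1}\to K^0$ is a free resolution of $M$, the map $\pi$ induces
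isomorphisms
\begin{equation}\label{ext}
E^j(M)\overset{\sim}{\longrightarrow}E^j(K)\qquad(j\ge1).
\end{equation}
Every module $M$ has a Horrocks resolution. Indeed, take finite free resolutions
$L\to M$ and $P\to M^{\vee}$, and let $K$ be the dual of the complex
\[
\cdots\to P^{-1}\to P^0\to(L^0)^{\vee}\to(L^{-1})^{\vee}\to\cdots
\]
obtained by splicing along $M^{\vee}$, with $(L^0)^{\vee}$ in degree $0$.

\stmt{2.4. Lemma.}
\textit{Let $K$ be a Horrocks resolution of $M$.}

(a) \textit{The chain map $Q(\pi):Q(K)\to Q(M)$ maps $Q(K)$ isomorphically onto
$F_{n-1}Q(M)$.}

(b) \textit{For every $S$-module $M'$, the map $f\mapsto f\pi$ induces a bijection
$\sHom(M,M')\simeq\Hom_{\DD}(K,M')$.}

\begin{proof}
(a) Since $E^j(K)=0$ for $j\le0$, Corollary 1.4 gives $Q(K)=F_{n-1}Q(K)$. So any
chain map representing $Q(\pi)$ has its image in $F_{n-1}Q(M)$. Apply
$\Hom_{\Lambda}(-,k(p-i+n+1))$ to the morphism of free modules
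\[
Q(K)^p\longrightarrow F_{n-1}Q(M)^p .
\]
For $i\le n-1$ the result is bijective, by \eqref{betti} and \eqref{ext}. For
$i\ge n$ both sides are zero. The morphism is therefore bijective modulo
$\Lambda_+$, hence bijective by Nakayama's lemma.

(b) The chain maps $K\to M'$ are the maps $f\pi$ with $f:M\to M'$. Such a map is
homotopic to zero if and only if $f$ factors through the morphism $M\to K^1$
induced by the differential. In that case $f$ factors through a free module.
Conversely, $E^0(K)=0$ says that every morphism from $M$ to a free module factors
through $M\to K^1$.
\end{proof}

\stmt{2.5. Theorem.}(\cite[Theorem 3.9]{coa})\quad
\textit{The functor}
\[
\Phi(\cF):=F_{n-1}Q(\HH^0_{\ast}\cF)
\]
\textit{induces an equivalence of categories
$\underline{\mathcal B}\to\mathcal{HT}$.}

\begin{proof}
Let $\cF,\cF'\in{\mathcal B}$, put $M=\HH^0_{\ast}\cF$ and $M'=\HH^0_{\ast}\cF'$,
and choose a Horrocks resolution $K$ of $M$.

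{\it The functor takes values in} $\mathcal{HT}$. By Lemma 2.4(a),
$\Phi(\cF)\simeq Q(K)$, so $\Phi(\cF)$ belongs to $\mathcal M$. By \eqref{ext} and
Lemma 2.2, $E^j(K)=0$ unless $1\le j\le n-1$. By \eqref{ext} and \eqref{grade},
$\codim E^j(K)\ge j$. According to Corollary 1.4, these are conditions (ii) and
(iii) for $Q(K)$.

{\it Full faithfulness.} Using in turn \eqref{filt}, Lemma 2.4(a), the equivalence
$Q$ and Lemma 2.4(b), we get
\begin{align*}
\Hom_{\KK}(\Phi(\cF),\Phi(\cF'))&\simeq\Hom_{\KK}(\Phi(\cF),Q(M'))
\simeq\Hom_{\KK}(Q(K),Q(M'))\\
&\simeq\Hom_{\DD}(K,M')\simeq\sHom(M,M').
\end{align*}
If $\phi:\cF\to\cF'$ and $f=\HH^0_{\ast}\phi$, these bijections take $\Phi(\phi)$
to the restriction of $Q(f)$, then to $Q(f\pi)$, then to $f\pi$, and finally to
the class of $f$. By Lemma 2.2, $\Phi$ therefore descends to a fully faithful
functor on $\underline{\mathcal B}$.

{\it Essential surjectivity.} Let $G\in\mathcal{HT}$. Since $Q$ is an equivalence,
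$G\simeq Q(K)$ for some bounded complex $K$ of free $S$-modules. By Corollary 1.4,
$E^j(K)=0$ unless $1\le j\le n-1$, and $\codim E^j(K)\ge j$. As
$K\simeq K^{\vee\vee}$, there is a hypercohomology spectral sequence
\[
\Ext^r_S(E^j(K),S)\Longrightarrow\HH^{r-j}(K).
\]
Its terms with $r<j$ vanish by \eqref{grade}, so $\HH^m(K)=0$ for $m<0$. Thus $K$
is a Horrocks resolution of $M:=\Coker(K^{-1}\to K^0)$. By \eqref{ext}, $M$ has
projective dimension $\le n-1$. Lemmas 2.2 and 2.4(a) now give
$\widetilde M\in{\mathcal B}$ and $\Phi(\widetilde M)\simeq Q(K)\simeq G$.
\end{proof}

\stmt{2.6. Example.}
For $0<i<n$, the module $M=\HH^0_{\ast}\Omega^i_{{\mathbb P}^n}$ is the $(i+1)$st
syzygy of $k$. Its only nonzero module $E^j(M)$ with $j\ge1$ is
$E^{n-i}(M)=k(n+1)$. By Corollary 1.4,
$\Phi(\Omega^i_{{\mathbb P}^n})\simeq\omega[-i]$.

\section{The Horrocks correspondence and Tate resolutions}

\stmt{3.1. Definition.}
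The {\it Tate resolution} of $\cF\in{\mathcal B}$ is the acyclic minimal complex
$I$ which coincides with $\RR(\HH^0_{\ast}\cF)$ in all large cohomological degrees
\cite[Section 4]{efs}. It is unique up to isomorphism, because its part in degrees
$<p$ is a minimal free resolution of the kernel of $d^p_I$.

\vskip3mm
The construction of $I$ as a mapping cone, used in the next proof, is known; see
Brown and Erman \cite{be1} and \cite[Section 2.3]{be2}.

\stmt{3.2. Proposition.}(cf. \cite[Theorem 4.9(b)]{coa})\quad
\textit{Let $\cF\in{\mathcal B}$, let $M=\HH^0_{\ast}\cF$, and let $I$ be the Tate
resolution of $\cF$. Then $F_0I\simeq\RR(M)$ and $I/F_0I\simeq Q(M)$.
Consequently,}
\[
\Phi(\cF)\simeq F_{n-1}I/F_0I .
\]

\begin{proof}
Let $J[1]$ be the mapping cone of the quasi-isomorphism
$\varepsilon:Q(M)\to\RR(M)[1]$. Then $J$ is acyclic, and there is an exact sequence
\[
0\to\RR(M)\to J\to Q(M)\to0 .
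\]
As $Q(M)$ is right bounded, $J$ coincides with $\RR(M)$ in large degrees. By
Corollary 1.4 and Lemma 2.2, the summands of $Q(M)^p$ are of the form
$\omega(p-i)$ with $1\le i\le n$. The components $\omega(p-i)\to\omega(p+1)$ of
$\varepsilon$ thus have degree at least $2$. Hence $J$ is minimal, $J\simeq I$,
and $F_0J=\RR(M)$.
\end{proof}

It remains to describe the linear strands. We do this by applying $\RR$ to a
\v Cech complex, an idea which also underlies the construction of Tate resolutions
in \cite{be1}. The $S$-modules which occur below need not be finitely generated.

\stmt{3.3. Proposition.}
\textit{Let $K$ be a bounded complex of finitely generated free $S$-modules and
let $Y:=(K^{\vee}(-n-1))^{\ast}[-n]$. Then $Q(K)$ is homotopy equivalent to
$\RR(Y)$, and its linear part is $\bigoplus_i\RR(H^i)[-i]$, where
$H^i=\HH^i(Y)=(E^{n-i}(K)(-n-1))^{\ast}$.}

\begin{proof}
For a free module $P$, the computation of the cohomology of line bundles from the
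standard affine cover \cite[III.5.1]{har} gives a natural exact sequence
\[
0\to P\to C^0(P)\to\cdots\to C^n(P)\to(P^{\vee}(-n-1))^{\ast}\to0,
\]
where $C^q(P)=\bigoplus_{s_0<\dots<s_q}P_{X_{s_0}\cdots X_{s_q}}$. So the total
complex $C$ of $C^{\bullet}(K)$ contains $K$, and $C/K$ is quasi-isomorphic to
$Y$. The Koszul complex of a module on which some $X_s$ acts bijectively is exact,
hence $\RR(C)$ is acyclic. It follows that $\RR(Y)\simeq\RR(K)[1]\simeq Q(K)$ in
the derived category of all $\Lambda$-modules. Both $\RR(Y)$ and $Q(K)$ are right
bounded complexes of free modules, so they are homotopy equivalent.

For a complex $J$ of free $\Lambda$-modules put $\bar J=J/\Lambda_+J$. The exact
sequence $0\to V\otimes_k\bar J\to J/\Lambda_+^2J\to\bar J\to0$ has connecting
maps
\[
\HH^p(\bar J)\longrightarrow V\otimes_k\HH^{p+1}(\bar J),
\]
which are preserved by homotopy equivalences. If $J$ is minimal, they are given by
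the linear entries of the differential, so they determine the linear part. If
$J=\RR(Y)$, then $\HH^p(\bar J)=\bigoplus_iH^i_{p-i}$, and they are given on $H^i$
by $y\mapsto(-1)^i\sum_se_s\otimes X_sy$. This is the differential of
$\RR(H^i)[-i]$.
\end{proof}

Taking for $K$ a finite free resolution $L$ of $\HH^0_{\ast}\cF$, we see that
$I/F_0I$ is the minimal complex homotopy equivalent to
$\RR((L^{\vee}(-n-1))^{\ast})[-n]$. This is the description given in
\cite[Theorem 4.9(a)]{coa}.

\stmt{3.4. Corollary.}(\cite[Lemma 3.8]{coa})\quad
\textit{A minimal complex $G$ is a Horrocks--Trautmann complex if and only if its
linear part is $\bigoplus_{i=1}^{n-1}\RR(H^i)[-i]$, where each $H^i$ is the graded
$k$-dual of a finitely generated $S$-module of Krull dimension $\le i+1$.}

\begin{proof}
Let $G\in\mathcal{HT}$. Then $G$ is homotopy equivalent to some $Q(K)$, hence
isomorphic to it by minimality, and Proposition 3.3 and Corollary 1.4 apply.
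Conversely, suppose that the linear part has the stated form. Then
$c_{p,i}=\dim_kH^i_{p-i}$, which gives (ii), (iii) and right boundedness. The
Koszul cohomology of $H^i$ is Artinian and annihilated by $S_+$, hence finite
dimensional. So each of the finitely many strands of $G$ has bounded cohomology,
and so has $G$.
\end{proof}

\end{document}
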